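\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hw}{\hat\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\phi}{\varphi}

\title[Recurrence of piecewise contractions]{Periodic orbits, Cantor sets and ergodic measures of piecewise contractions of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map $f:[0,1]\to[0,1]$ is a \emph{piecewise contraction of $n$ intervals} if it is a Lipschitz contraction on each member of a partition of $[0,1]$ into $n$ intervals. Nogueira and Pires proved that an injective map of this kind has at most $n$ periodic orbits. We make no assumption of injectivity or monotonicity, and none on the orbits of the discontinuities. We prove that if $f$ has $p$ periodic orbits, $c$ quasi-minimal Cantor sets and $q$ non-atomic ergodic measures, then $p+2c\le n$ and $p+c+q\le n$. Both bounds are sharp. The first replaces the bound $2(n-1)$ obtained by Calder\'on, Catsigeras and Guiraud under additional hypotheses. When the branches are monotone, the number of finite $\omega$-limit sets plus twice the number of infinite ones is at most $n$.
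\end{abstract}

\maketitle

\section{Introduction}

This article determines how much recurrence a piecewise contractive map of the interval can carry. Fix $0<\kappa<1$, an integer $n\ge1$ and points
$$0=x_0<x_1<\cdots<x_{n-1}<x_n=1.$$
Let $I_1,\ldots,I_n$ be a partition of $[0,1]$ in which $I_i$ is an interval with endpoints $x_{i-1}$ and $x_i$. We call $f:[0,1]\to[0,1]$ a \emph{piecewise contraction of $n$ intervals} if each branch $f|_{I_i}$ is $\kappa$-Lipschitz. The points of $D=\{x_1,\ldots,x_{n-1}\}$ are called \emph{discontinuities}, whether or not $f$ jumps there. A piecewise contraction of $[0,1)$ extends by continuity to the point $1$, so such maps are covered as well.

Write $\omega(x)$ for the set of limit points of the sequence $(f^t(x))_{t\ge0}$. The map $f$ is \emph{asymptotically periodic} if every $\omega(x)$ is a periodic orbit. As in the theory of surface flows, a set $K$ is \emph{quasi-minimal} if $K=\omega(y)$ for a point $y$ whose orbit is infinite and contained in $K$. By an \emph{ergodic measure} we mean an ergodic $f$-invariant Borel probability measure. One that has an atom is carried by a periodic orbit. We shall see that quasi-minimal sets are Cantor sets, and that the support of a non-atomic ergodic measure is quasi-minimal. We denote by $q(K)$ the number of non-atomic ergodic measures whose support is $K$.

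Our starting point is the theorem of Nogueira and Pires \cite{NP}, which sharpened a bound of Br\'emont \cite{Br}: an injective piecewise contraction of $n$ intervals has at most $n$ periodic orbits, and is asymptotically periodic if it has exactly $n$. The bound $n$ was later obtained without injectivity by Nogueira, Pires and Rosales \cite{NPR} for almost every choice of the discontinuities, and by Gaiv\~ao and Nogueira \cite{GN} for right-continuous maps with increasing branches.

Cantor limit sets already occur for $n=2$, a case studied by Gambaudo and Tresser \cite{GT}. For general $n$, the best count known to us is that of Calder\'on, Catsigeras and Guiraud \cite{CCG}. They assume that each branch is injective and that the orbits of the one-sided limits of $f$ at $x_0,\ldots,x_n$ never meet $D$. They prove that the attractor then consists of $N_1$ periodic orbits and $N_2$ Cantor sets, which are quasi-minimal, and that
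\begin{equation}\label{old}
N_1+2N_2\le 2(n-1)\qquad(n\ge2).
\end{equation}
For increasing branches they also obtain $N_1+N_2\le n$.

We prove three theorems. The first contains the theorem of Nogueira and Pires, and lowers the right-hand side of \eqref{old} to $n$ with neither hypothesis of \cite{CCG}.

\begin{theorem}\label{main}
Let $f$ be a piecewise contraction of $n$ intervals having $p$ periodic orbits, $c$ quasi-minimal sets and $q$ non-atomic ergodic measures. Then
\begin{equation}\label{bound}
p+\sum_{K\ \text{\rm quasi-minimal}}\big(1+\max\{1,q(K)\}\big)\le n.
\end{equation}
In particular,
$$p+2c\le n\qquad\text{and}\qquad p+c+q\le n.$$
Every $\omega$-limit set is the union of a countable set and a (possibly empty) family of quasi-minimal sets. If $p=n$, then $f$ is asymptotically periodic.
\end{theorem}

A finite $\omega$-limit set need not be a periodic orbit, because an orbit may approach a discontinuity from the side which does not define the value of $f$. For monotone branches, and hence for the maps of \cite{NP}, these sets can be counted too. Monotonicity is meant in the weak sense, and its direction may depend on the branch.

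\begin{theorem}\label{mono}
Let $f$ be a piecewise contraction of $n$ intervals with monotone branches. Then every $\omega$-limit set is finite or quasi-minimal, and the numbers $n_{\rm fin}$ of finite and $n_{\rm inf}$ of infinite $\omega$-limit sets satisfy
$$n_{\rm fin}+2\,n_{\rm inf}\le n.$$
In particular, if $f$ has at least $n-1$ periodic orbits, then all its $\omega$-limit sets are finite.
\end{theorem}

The third theorem shows that \eqref{bound} cannot be improved.

\begin{theorem}\label{sharp}
Let $p,c\ge0$ and $q_1,\ldots,q_c\ge1$ be integers with $n=p+\sum_{j=1}^c(1+q_j)\ge1$. There is a piecewise contraction of $n$ intervals having exactly $p$ periodic orbits and exactly $c$ quasi-minimal sets $K_1,\ldots,K_c$, with $q(K_j)=q_j$ for every $j$.
\end{theorem}

Theorem \ref{mono} is sharp as well. To see this, place side by side affine contractions and contracted rotations $x\mapsto\lambda x+\delta \pmod 1$ with irrational rotation number (see \cite{LN}). Example \ref{countable} shows that its monotonicity hypothesis cannot be dropped.

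The inequality $p\le n$ alone is elementary (see Appendix \ref{app}). The substance of Theorem \ref{main} is the additional cost of each Cantor set and of each ergodic measure. The difficulty is that, when branches fold and discontinuities are mapped to discontinuities, different limit sets may meet and need not attract their neighbourhoods. We therefore do not count basins of attraction. We bound the rank of a group of integer-valued functions instead.

These results may be compared with those on interval exchanges, whose codings describe the non-periodic itineraries of injective piecewise contractions (Pires \cite{P}). Nogueira, Pires and Troubetzkoy \cite{NPT} proved that the numbers of periodic and minimal components of an exchange of $n$ intervals satisfy $n_{\rm per}+2n_{\rm min}\le n$. Theorem \ref{mono} is the counterpart of that inequality. A minimal orientation-preserving exchange of $n$ intervals has at most $n/2$ ergodic measures (Katok \cite{Ka}, Veech \cite{V}), whereas by Theorem \ref{sharp} a single Cantor set of a piecewise contraction can carry $n-1$. Our examples are not constructed to be monotone, and we do not determine the best bound for $q$ among maps with monotone branches.

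Some of the ideas we use come from elsewhere. Limit sets are described through the orbits of one-sided limits in \cite{CCG}, and results on their size appear in \cite{CV,GN}; Section 2 proves what we need without the hypotheses of those papers. Bounding the number of ergodic measures by the rank of a group, minus one, is a device from the theory of dimension groups (Effros and Shen \cite{ES}). Berth\'e et al.\ \cite{BCD} apply it to unimodular $S$-adic subshifts, after showing that the cohomology is generated by the letter cylinders. Our Lemma \ref{coh} is an analogue of that fact, proved by a different argument. The use of long repetitions to keep several measures apart goes back to Keane \cite{Ke} and appears also in \cite{BCD}. Apart from Birkhoff's theorem and the ergodic decomposition, the proofs are self-contained.

The proof of Theorem \ref{main} runs as follows. Lemma \ref{cover} shows that limit sets are totally disconnected. Lemma \ref{coh} shows that locally constant integer functions are cohomologous to combinations of the $n$ functions $\one_{I_i}$. Proposition \ref{count} divides this rank $n$ among the limit sets. Theorem \ref{mono} follows from the same proposition and two lemmas on monotone branches. Theorem \ref{sharp} rests on the grafting procedure of Lemma \ref{graft}.

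\section{Limit sets and quasi-minimal sets}

In Sections 2--4, $f$ is a piecewise contraction of $n$ intervals. We write $O(x)=\{f^t(x):t\ge0\}$, and $\phi_i$ for the continuous extension of $f|_{I_i}$ to $\overline{I_i}$. For $A\subset[0,1]$ we put
$$A^*=\{z\in A: O(z)\cap D=\emptyset\}.$$

To distinguish the two sides of a discontinuity, we cut the interval along $D$. Let $\hat I$ be the disjoint union of the compact intervals $\hat I_i=\overline{I_i}\times\{i\}$. Define $\pi:\hat I\to[0,1]$ by $\pi(z,i)=z$, and $\iota:[0,1]\to\hat I$ by $\iota(z)=(z,i)$ for $z\in I_i$. The $2(n-1)$ points of $\pi^{-1}(D)$ are called \emph{sides}. Every point of $\hat I\setminus\iota([0,1])$ is a side.

Let $\hw(x)$ be the set of limit points of the sequence $\iota(f^t(x))$ in $\hat I$, and let $E(x)$ be the set of sides in $\hw(x)$. The first two properties below follow from the definitions, and they imply the third.
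\begin{itemize}
\item[(L1)] $\pi(\hw(x))=\omega(x)$, and $\iota(z)\in\hw(x)$ for every $z\in\omega(x)\setminus D$.
\item[(L2)] If $(z,i)\in\hw(x)$, then $\phi_i(z)\in\omega(x)$.
\item[(L3)] $f(\omega(x)^*)\subset\omega(x)^*$, and $\hw(y)\subset\hw(x)$ for every $y\in\omega(x)^*$.
\end{itemize}

\begin{lemma}\label{trap}
For every $\epsilon>0$ there is an integer $N$ with the following property. If $N$ consecutive terms of the sequence $(f^t(x))$ are at distance at least $\epsilon$ from $D$, then $\omega(x)$ is a periodic orbit disjoint from $D$.
\end{lemma}

\begin{proof}
Put $z_t=f^t(x)$. If $N$ is large, two of those terms $z_a,z_b$, with $a<b$, satisfy $|z_a-z_b|\le(1-\kappa)\epsilon/2$. Let $J=\{z\in[0,1]:|z-z_a|\le\epsilon/2\}$. By induction on $k\le b-a$, the map $f^k$ is $\kappa^k$-Lipschitz on $J$, and $f^k(J)$ lies within $\kappa^k\epsilon/2$ of $z_{a+k}$. In particular $f^k(J)$ is contained in one interval $I_i$ and is at distance at least $\epsilon/2$ from $D$. Hence $f^{b-a}$ is a contraction of $J$ into itself, and $\omega(x)$ is the orbit of its fixed point.
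\end{proof}

For a side $\sigma=(d,i)$, set $v_0(\sigma)=d$ and $v_1(\sigma)=\phi_i(d)$. For $k\ge1$, set $v_{k+1}(\sigma)=f(v_k(\sigma))$ if $v_k(\sigma)\notin D$, and stop otherwise. Let $V(\sigma)$ be the set of points so obtained.

\begin{lemma}\label{cover}
If $E(x)=\emptyset$, then $\omega(x)$ is a periodic orbit. Otherwise
$$\omega(x)=\bigcup_{\sigma\in E(x)}\overline{V(\sigma)}.$$
In both cases $\omega(x)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Put $z_t=f^t(x)$. If $E(x)=\emptyset$, then $z_t$ eventually stays at a positive distance from $D$, and Lemma \ref{trap} applies. Assume that $E(x)\ne\emptyset$. By (L1) and (L2), $\overline{V(\sigma)}\subset\omega(x)$ for every $\sigma\in E(x)$.

Each side outside $E(x)$ has a neighbourhood which $\iota(z_t)$ visits only finitely often. So the following holds for every small $\epsilon>0$: if $s$ is large and $\dist(z_s,D)<\epsilon$, then $\iota(z_s)$ lies within $\epsilon$ of some $\sigma\in E(x)$, in the same component of $\hat I$. Since $\omega(x)$ meets $D$, Lemma \ref{trap} shows that such times $s$ occur among any $N$ consecutive times, where $N=N(\epsilon)$.

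Given a large $t$, let $s\le t$ be the last such time, so that $t-s<N$. We claim that $v_k(\sigma)$ is defined and
$$|z_{s+k}-v_k(\sigma)|\le\kappa^k\epsilon\qquad\text{for }0\le k\le t-s.$$
This is clear for $k\le1$. If it holds for some $1\le k<t-s$, then $\dist(z_{s+k},D)\ge\epsilon$ forces $v_k(\sigma)$ to lie outside $D$ and in the same interval $I_i$ as $z_{s+k}$. This gives the claim for $k+1$.

Thus $\omega(x)$ is covered by the finitely many closed intervals of centre $v_k(\sigma)$ and radius $\kappa^k\epsilon$, where $\sigma\in E(x)$ and $k<N$. Their total length is at most $4(n-1)\epsilon/(1-\kappa)$. Letting $\epsilon\to0$ gives both remaining assertions.
\end{proof}

\begin{definition}
A \emph{generator} of a quasi-minimal set $K$ is a point $y\in K^*$ with $\omega(y)=K$.
\end{definition}

\begin{lemma}\label{qm}
Let $K$ be a quasi-minimal set, $\mu$ a non-atomic ergodic measure and $x\in[0,1]$.
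\begin{itemize}
\item[(a)] $K$ is a Cantor set and has a generator. If $K\not\subset\omega(x)$, then no generator of $K$ belongs to $\omega(x)$.
\item[(b)] The support $S$ of $\mu$ is quasi-minimal, and $\mu$-almost every point is a generator of $S$. If $S\not\subset\omega(x)$, then $\mu(\omega(x))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $K=\omega(y)$ with $O(y)$ infinite and contained in $K$. The points $f^t(y)$ are pairwise distinct. Hence $K$ is perfect, and $f^t(y)$ is a generator for large $t$. By Lemma \ref{cover}, $K$ is a Cantor set. The last assertion follows from (L3).

(b) We have $\mu(f^{-t}(D))=\mu(D)=0$ for all $t$, so $\mu(A^*)=\mu(A)$ for every Borel set $A$. Almost every orbit stays in $S$ and, by Birkhoff's theorem, has $\omega$-limit set $S$. Such an orbit is infinite because $S$ is infinite. Finally, $\omega(x)^*$ is forward invariant, so its measure is $0$ or $1$. In the second case the closed set $\omega(x)$ contains $S$.
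\end{proof}

\begin{lemma}\label{decomp}
Every $\omega(x)$ is the union of a countable set and a (possibly empty) family of quasi-minimal sets.
\end{lemma}

\begin{proof}
We use induction on $\#E(x)$. By Lemma \ref{cover}, it suffices to treat $\overline{V(\sigma)}$ when $\sigma\in E(x)$ and $V(\sigma)$ is infinite. Then $y=v_1(\sigma)$ belongs to $\omega(x)^*$, its orbit is infinite, and $\overline{V(\sigma)}=V(\sigma)\cup\omega(y)$. By (L3), $E(y)\subset E(x)$. If $\sigma\in E(y)$, then $O(y)\subset V(\sigma)\subset\omega(y)$, so $\omega(y)$ is quasi-minimal. Otherwise $\#E(y)<\#E(x)$, and the induction hypothesis applies to $y$.
\end{proof}

\begin{lemma}\label{true}
If $\hw(x)$ is a finite subset of $\iota([0,1])$, then $\omega(x)$ is a periodic orbit.
\end{lemma}

\begin{proof}
Let $F=\omega(x)$. Then $\hw(x)=\iota(F)$, and $f(F)\subset F$ by (L2). Choose $\delta>0$ such that distinct points of $F$ are more than $2\delta$ apart. For large $t$ there is a unique $w_t\in F$ with $|f^t(x)-w_t|<\delta$, and it lies in the same interval $I_i$ as $f^t(x)$. Hence $|f^{t+1}(x)-f(w_t)|<\delta$, so $w_{t+1}=f(w_t)$. Every point of $F$ equals $w_t$ for infinitely many $t$. Therefore $F$ is a periodic orbit.
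\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Cohomological Lemma}

Let $Y\subset[0,1]$ and $\delta>0$. A function $u:Y\to\Z$ is \emph{$\delta$-flat} if $u(y)=u(z)$ whenever $|y-z|<\delta$. Such a function is continuous and bounded. We say that $u$ is \emph{piecewise $\delta$-flat} if its restriction to each $Y\cap I_i$ is $\delta$-flat. A \emph{step function} is a function $\sum_{i=1}^n m_i\one_{I_i}$ with $m_i\in\Z$.

\begin{lemma}[Cohomological Lemma]\label{coh}
Suppose that $f(Y)\subset Y$ and that $u:Y\to\Z$ is piecewise $\delta$-flat. Then there are a step function $g$ and a $\delta$-flat function $w:Y\to\Z$ such that
$$u=g+w-w\circ f\qquad\text{on }Y.$$
\end{lemma}

\begin{proof}
We first show that subtracting a suitable step function makes $u$ $\delta$-flat. Consider the non-empty sets $Y_i=Y\cap I_i$. The function $u$ takes a single value $a_i$ on $Y_i\cap[\inf Y_i,\inf Y_i+\delta)$, and a single value $b_i$ on $Y_i\cap(\sup Y_i-\delta,\sup Y_i]$. Going from left to right, choose integers $m_i$ such that $b_i-m_i=a_{i'}-m_{i'}$ whenever $Y_{i'}$ is the next non-empty set after $Y_i$.

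Let $y\in Y_i$ and $z\in Y_j$, with $i<j$ and $z-y<\delta$. Then $u(y)=b_i$ and $u(z)=a_j$. Every non-empty $Y_k$ with $i<k<j$ has diameter less than $\delta$, so $a_k=b_k$. It follows that $u(y)-m_i=u(z)-m_j$. Thus $u-\sum m_i\one_{I_i}$ is $\delta$-flat.

Next, if $w$ is $\delta$-flat, then $w\circ f$ is piecewise $(\delta/\kappa)$-flat, because each branch is $\kappa$-Lipschitz.

We alternate these two operations. Put $u_0=u$. Given a piecewise $\delta\kappa^{-k}$-flat function $u_k$, choose a step function $g_k$ such that $w_k=u_k-g_k$ is $\delta\kappa^{-k}$-flat, and put $u_{k+1}=w_k\circ f$. Then
$$u_k-u_{k+1}=g_k+w_k-w_k\circ f.$$
If $\delta\kappa^{-L}>1$, then $u_L$ is the restriction of a step function. Summing over $k<L$ gives the result, with $g=u_L+\sum_{k<L}g_k$ and $w=\sum_{k<L}w_k$.
\end{proof}

\subsection{An application of the Cohomological Lemma}

\begin{proposition}\label{count}
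Let $0\le m\le s$. Let $y_1,\ldots,y_m\in[0,1]$ satisfy
$$\hw(y_j)\not\subset\hw(y_1)\cup\cdots\cup\hw(y_{j-1})\qquad(2\le j\le m).$$
Let $K_{m+1},\ldots,K_s$ be distinct quasi-minimal sets, none of which is contained in any of the sets $\omega(y_1),\ldots,\omega(y_m)$. For $j>m$, let $M_j$ be a finite set of non-atomic ergodic measures with support $K_j$. Then
$$m+\sum_{j=m+1}^s\big(1+\max\{1,\#M_j\}\big)\le n.$$
\end{proposition}

\begin{proof}
Reorder the quasi-minimal sets so that $K_j\not\subset K_i$ for $m<i<j$. For $j>m$ let $y_j$ be a generator of $K_j$, and for $j\le m$ put $M_j=\emptyset$. Define
$$Y=\bigcup_{j\le s}O(y_j)\cup\bigcup_{j>m}K_j^*,\qquad X=\overline{\iota(Y)}\subset\hat I,\qquad \Omega_j=\hw(y_j),\qquad Z_j=\bigcup_{i<j}\Omega_i.$$
The set $Y$ is Borel and $f(Y)\subset Y$. Its closure has Lebesgue measure zero by Lemma \ref{cover}. So $X$ is compact and totally disconnected, and it contains every $\Omega_j$.

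For $\mu\in M_j$ put $\hat\mu=\iota_*\mu$. If $i<j$ and $j>m$, then $K_j\not\subset\omega(y_i)$. Lemma \ref{qm} and (L1) therefore give
\begin{equation}\label{sep}
\iota(y_j)\in\Omega_j\setminus Z_j\quad\text{and}\quad\hat\mu(\Omega_j\setminus Z_j)=1\qquad(j>m,\ \mu\in M_j).
\end{equation}

Let $C$ be the group of continuous functions $X\to\Z$, and let $C_j$ be the subgroup of those vanishing on $Z_j$. Let $G$ be the group of integer sequences modulo the bounded ones; it is torsion-free. For $u\in C$, let $S_j(u)\in G$ be the class of the sequence of Birkhoff sums
$$t\longmapsto\sum_{k<t}u\big(\iota(f^k(y_j))\big).$$
Define homomorphisms
$$T_j(u)=\Big(\int u\,d\hat\mu\Big)_{\mu\in M_j}\in\R^{M_j},\qquad\Phi_j=(S_j,T_j),\qquad\Phi=(\Phi_1,\ldots,\Phi_s).$$

\smallskip
\noindent\emph{Step 1: the groups $\Phi_j(C_j)$ are finitely generated, and $\sum_{j\le s}\rank\Phi_j(C_j)\le n$.}

If $u\in C$, then $u\circ\iota$ is piecewise $\delta$-flat on $Y$ for some $\delta>0$, by uniform continuity. Write $u\circ\iota=g+w-w\circ f$ as in Lemma \ref{coh}. The term $w-w\circ f$ has bounded Birkhoff sums along every orbit in $Y$, and zero integral for every invariant probability measure carried by $Y$. Hence $\Phi(C)$ is generated by the $n$ elements $\Phi(\one_{X\cap\hat I_i})$.

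Let $u\in C_{j+1}$. The compact set $\{u\ne0\}$ misses $\Omega_j$, so $\iota(f^t(y_j))$ visits it only finitely often, and $S_j(u)=0$. Also $T_j(u)=0$ by \eqref{sep}. Thus the kernel of the projection $\Phi(C_j)\to\Phi_j(C_j)$ contains $\Phi(C_{j+1})$, and
$$\rank\Phi(C_j)\ge\rank\Phi_j(C_j)+\rank\Phi(C_{j+1}).$$
Since $C_1=C$, adding these inequalities proves the claim.

\smallskip
\noindent\emph{Step 2: $\rank S_j(C_j)\ge1$ for every $j$.}

Call a clopen set $A\subset X$ \emph{$j$-admissible} if it meets $\Omega_j$ and misses $Z_j$. Such sets exist because $\Omega_j\not\subset Z_j$ and $X$ is totally disconnected. If $A$ is $j$-admissible, then $\one_A\in C_j$ and its Birkhoff sums along the orbit of $y_j$ tend to $+\infty$. Hence $S_j(\one_A)\ne0$.

\smallskip
\noindent\emph{Step 3: $\rank S_j(C_j)\ge2$ for $j>m$.}

Otherwise $S_j(C_j)$ is infinite cyclic, generated by the class of a sequence $(h_t)$. For each $j$-admissible $A$, write $S_j(\one_A)=k(A)\,[(h_t)]$ with $k(A)\in\Z$. Since $k(A)h_t\to+\infty$, we may choose the sign of $(h_t)$ so that $h_t\to+\infty$. Then $k(A)\ge1$ for all $j$-admissible $A$.

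Let $A$ be a clopen neighbourhood of $\iota(y_j)$ which misses $Z_j$. As $K_j$ is perfect and $y_j\notin D$, the set $A\cap\Omega_j$ is infinite. So for every $N$ we can partition $A$ into $N$ sets which are $j$-admissible. By additivity, $k(A)\ge N$ for every $N$, a contradiction.

\smallskip
\noindent\emph{Step 4: if $M_j\ne\emptyset$, then $\rank T_j(C_j)\ge\#M_j+1$.}

We first show that $T_j(C_j)$ spans $\R^{M_j}$. Suppose that $\nu=\sum_{\mu\in M_j}a_\mu\hat\mu$, with $a_\mu\in\R$, annihilates $C_j$. Every open subset of $X\setminus Z_j$ is a countable disjoint union of clopen subsets of $X$, and so has $\nu$-measure zero. Hence $\nu$ vanishes on all Borel subsets of $X\setminus Z_j$, and $\nu=0$ by \eqref{sep}. Distinct ergodic measures are mutually singular, so all the $a_\mu$ are zero.

Now let $A$ run through clopen neighbourhoods of $\iota(y_j)$ which miss $Z_j$ and shrink to that point. The vectors $T_j(\one_A)$ are non-zero, because $y_j\notin D$ lies in the support of each $\mu\in M_j$. They tend to zero, because the measures have no atoms. So $T_j(C_j)$ is not discrete.

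A finitely generated subgroup of $\R^e$ which spans $\R^e$ has rank at least $e$. If its rank equals $e$, it is generated by a basis of $\R^e$ and is discrete. This proves the claim.

\smallskip
Both $S_j(C_j)$ and $T_j(C_j)$ are quotients of $\Phi_j(C_j)$. The proposition follows by inserting Steps 2--4 into Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take periodic points $y_1,\ldots,y_m$ on distinct orbits. The sets $\hw(y_j)=\iota(O(y_j))$ are finite and pairwise disjoint. So Proposition \ref{count} applies to these points, to any finite family of quasi-minimal sets, and to any finite sets $M_j$. This proves \eqref{bound}, including the finiteness of all its terms. By Lemma \ref{qm}(b) we have $q=\sum_Kq(K)$, and the two particular cases follow. The description of the $\omega$-limit sets is Lemma \ref{decomp}.

Suppose that $p=n$, and let $y_1,\ldots,y_n$ represent the periodic orbits. For any $x$, the hypothesis of Proposition \ref{count} must fail for the list $y_1,\ldots,y_n,x$. Hence $\hw(x)\subset\bigcup_j\iota(O(y_j))$, and $\omega(x)$ is a periodic orbit by Lemma \ref{true}.
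\end{proof}

\section{Proof of Theorem \ref{mono}}

In this section every $\phi_i$ is monotone.

\begin{lemma}\label{inf}
If $\omega(x)$ is infinite, then it is quasi-minimal.
\end{lemma}

\begin{proof}
The orbit of $x$ is infinite. Replacing $x$ by an iterate, we may assume that it avoids $D$. By Lemma \ref{cover}, $V(\sigma)$ is infinite for some $\sigma\in E(x)$, so $\omega(x)^*$ contains a point with infinite orbit. We claim that
\begin{equation}\label{dense}
\omega(x)\subset\overline{O(y)}\quad\text{for every $y\in\omega(x)^*$ with infinite orbit.}
\end{equation}
Applied to all iterates of $y$, this gives $\omega(x)\subset\omega(y)$. Together with (L3) it yields $O(y)\subset\omega(x)=\omega(y)$, which proves the lemma.

Put $Y=O(y)$. Let $\delta>0$ be smaller than the length of every $I_i$. Take it also so small that, for each $d\in D$, whichever of the intervals $(d-\delta,d)$ and $(d,d+\delta)$ meets $Y$ contains points of $Y$ arbitrarily close to $d$. Let $W$ be the union of all intervals $[a,b]$ with
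$$a,b\in Y,\qquad 0\le b-a<\delta,\qquad [a,b]\cap D=\emptyset.$$

By monotonicity, $f$ maps such an interval onto an interval $[a',b']$ with $a',b'\in Y$ and $b'-a'<\delta$. If $[a',b']$ misses $D$, it lies in $W$. Otherwise it contains exactly one $d\in D$, and $a'<d<b'$. Then $Y$ accumulates at $d$ from both sides, so $[a',d)\cup(d,b']\subset W$. Therefore $f(W)\subset W\cup D$.

Since $Y$ is infinite and misses $D$, it has three points $a<z<b$ with $b-a<\delta$ and $[a,b]\cap D=\emptyset$. As $z\in\omega(x)$, the orbit of $x$ enters $(a,b)\subset W$. That orbit avoids $D$, so it remains in $W$. Thus $\omega(x)$ lies within $\delta$ of $\overline Y$, and letting $\delta\to0$ gives \eqref{dense}.
\end{proof}

\begin{lemma}\label{fin}
Suppose that $\omega(x)$ and $\omega(x')$ are finite and that $\hw(x)\cap\hw(x')$ contains a point $\sigma\notin\iota([0,1])$. Then $\omega(x)=\omega(x')$.
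\end{lemma}

\begin{proof}
A \emph{germ} is a pair $g=(z,\theta)$ with $z\in[0,1]$ and $\theta=\pm1$. Put $J_\delta(g)=\{z+\theta r:0<r<\delta\}$, and say that $x$ \emph{visits} $g$ if $O(x)$ meets $J_\delta(g)$ for every $\delta>0$. In that case $z\in\omega(x)$.

Write $\sigma=(d,i_0)$, and let $g_0$ be the germ at $d$ which points into $I_{i_0}$. Since $d\notin I_{i_0}$, the point $x$ visits $g_0$. In particular $O(x)$ is infinite, so $f$ is injective on it.

Suppose that $x$ visits $g=(z,\theta)$. For small $\delta$, the set $J_\delta(g)$ lies in one interval $I_i$. The map $\phi_i$ is not constant on any $J_\delta(g)$, because that set contains infinitely many points of $O(x)$. By monotonicity, $\phi_i-\phi_i(z)$ has a constant non-zero sign $\theta'$ on $J_\delta(g)$. Hence
$$f(J_\delta(g))\subset J_{\kappa\delta}(g'),\qquad\text{where }g'=(\phi_i(z),\theta').$$
The germ $g'$ depends only on $g$, and $x$ visits it.

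We obtain germs $g_0,g_1,\ldots$, with $g_{k+1}=g_k'$, which depend only on $\sigma$. Their base points lie in the finite set $\omega(x)$, so the sequence is eventually periodic, and one $\delta$ is small enough for all its terms. Once the orbit of $x$ enters $J_\delta(g_0)$, it lies in $J_{\kappa^k\delta}(g_k)$ after $k$ further steps. So $\omega(x)$ is the set of base points of the periodic part of $(g_k)$. The same argument applies to $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
The first assertion is Lemma \ref{inf}. Let $\omega(y_1),\ldots,\omega(y_m)$ be distinct finite $\omega$-limit sets. List first those which are periodic orbits, and for these take $y_j$ periodic. The corresponding sets $\hw(y_j)$ are disjoint subsets of $\iota([0,1])$.

For each remaining $j$, Lemma \ref{true} gives a point of $\hw(y_j)$ outside $\iota([0,1])$. By Lemma \ref{fin}, this point belongs to no other $\hw(y_i)$. So Proposition \ref{count} applies to $y_1,\ldots,y_m$ and all the quasi-minimal sets, and gives $m+2n_{\rm inf}\le n$. The last assertion follows because periodic orbits are finite $\omega$-limit sets.
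\end{proof}

\section{Proof of Theorem \ref{sharp}}

The main step is the case of a single Cantor set.

\begin{proposition}\label{one}
For every $q\ge1$ there is a piecewise contraction $f:[0,1]\to(0,1)$ of $q+1$ intervals which has a quasi-minimal set $K$ with $q(K)\ge q$.
\end{proposition}

Put $n=q+1$ and $x_j=j/n$. Let $I_1=[0,x_1]$, and $I_j=(x_{j-1},x_j]$ for $j\ge2$. The sides are
$$\alpha_j=(x_j,j)\quad\text{and}\quad\beta_j=(x_j,j+1),\qquad1\le j\le q.$$
From now on, subscripts of sides and of points of $D$ are read modulo $q$ in $\{1,\ldots,q\}$. Distances and translations in $\hat I$ are taken inside a component $\hat I_i$. We shall construct the orbits of the sides first, and the map afterwards.

\subsection{The Grafting Lemma}

A \emph{path} $P=(z_0,\ldots,z_{\ell-1};d)$ consists of $\ell\ge1$ \emph{points} $z_k\in\hat I$ and an \emph{end} $d\in D$. The \emph{successor} of $z_k$ is $\pi(z_{k+1})$ if $k<\ell-1$, and is $d$ if $k=\ell-1$.

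\begin{definition}
A \emph{configuration} assigns to each side $\sigma$ a path $P_\sigma$ with first point $\sigma$, subject to two conditions.
\begin{itemize}
\item[(C1)] The points of all the paths are pairwise distinct, and all but the first points project into $(0,1)\setminus D$.
\item[(C2)] If $z\ne z'$ are points of the paths in the same component $\hat I_i$, then the distance between their successors is strictly less than $\frac12|z-z'|$.
\end{itemize}
\end{definition}

Let $\sigma\ne\tau$ be sides such that $P_\sigma$ ends at $\pi(\tau)$, and write $P_\tau=(z_0,\ldots,z_{\ell-1};d)$. Let $\theta=\pm1$ be the direction in which $\tau$ can be moved inside its component. To \emph{graft $P_\tau$ onto $P_\sigma$} with parameter $\eta>0$ is to append to $P_\sigma$ the points
$$z_k'=z_k+\theta\eta\,3^{-k}\qquad(0\le k<\ell)$$
and to give it the end $d$. The other paths, including $P_\tau$, are left unchanged.

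\begin{lemma}[Grafting Lemma]\label{graft}
For every sufficiently small $\eta$, grafting yields a configuration.
\end{lemma}

\begin{proof}
Condition (C1) is clear for small $\eta$. As $\eta\to0$, each point of the new family of paths tends to an old point, and its successor tends to the old successor of that point. So the strict inequality in (C2) persists for all pairs with distinct limits. The only other pairs are the pairs $z_k,z_k'$. These two points are at distance $\eta3^{-k}$. Since $P_\tau$ is unchanged, their successors are at distance $\eta3^{-k-1}$ or $0$.
\end{proof}

\subsection{An application of the Grafting Lemma}

\begin{proof}[Proof of Proposition \ref{one}]
Start with the paths $P_{\alpha_j}=(\alpha_j;x_j)$ and $P_{\beta_j}=(\beta_j;x_{j+1})$. They form a configuration $\mathcal P^0$, because two sides in the same component are $\beta_{j-1}$ and $\alpha_j$ for some $2\le j\le q$, and both have successor $x_j$.

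At stage $r=1,2,\ldots$, let $j\equiv r\pmod q$ and perform the following operations.
\begin{itemize}
\item[(i)] Graft $P_{\alpha_j}$ onto $P_{\beta_{j-1}}$, and do so $N_r\ge1$ times in all.
\item[(ii)] Graft $P_{\beta_j},P_{\beta_{j+1}},\ldots,P_{\beta_{j+q-1}}$ onto $P_{\alpha_j}$, in this order.
\end{itemize}
Each graft is allowed, and the stage leaves every path with the same end as before. Let $\mathcal P^r$ be the configuration after stage $r$. Paths change only by being prolonged, and each is prolonged once every $q$ stages. So the least length $\ell_r$ of a path of $\mathcal P^r$ tends to infinity.

\smallskip
\noindent\emph{Choice of the parameters.}
After stage $r$, the path $P_{\alpha_j}$ consists of $N_r+1$ copies of its previous version, each point staying in its component, and of further points whose number does not depend on $N_r$. Taking each $N_r$ large, we can therefore maintain the following property.
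\begin{itemize}
\item[(P1)] For all $r$ and $j$, more than $2/3$ of the points of the path $P_{\alpha_j}$ of $\mathcal P^r$ lie in $\hat I_j$.
\end{itemize}

For $r\ge1$, let $\rho_r>0$ be the least distance from $D$ to the projection of a point of $\mathcal P^r$ which is not a side. Let $\delta_r$ be the sum of the parameters $\eta$ of all grafts made after stage $r$. We choose the parameters to decrease so fast that $\delta_0<1/(2n)$ and $\delta_r<\rho_r/2$ for all $r\ge1$. Then $\delta_r\to0$.

Call an \emph{$r$-block} a sequence obtained from the points of a path of $\mathcal P^r$ by moving each by at most $\delta_r$. A graft appends a copy of an existing path, displaced by at most $\eta$. By induction we get the following property.
\begin{itemize}
\item[(P2)] Every path occurring after stage $r$ is a concatenation of $r$-blocks.
\end{itemize}

After $q$ further stages, each $P_{\beta_{j-1}}$ contains $r$-blocks copied from the paths $P_{\beta_{j-1}}$ and $P_{\alpha_j}$ of $\mathcal P^r$. After $2q$ stages, by (ii), each $P_{\alpha_j}$ contains blocks copied from all paths of $\mathcal P^r$. After $3q$ stages, by (i), so does each $P_{\beta_j}$. The total displacement of a point, over these and all later stages, is at most $\delta_r$. Combining this with (P2) for $r+3q$ gives a third property.
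\begin{itemize}
\item[(P3)] For each $r$ there is $L_r$ such that any $L_r$ consecutive points of any path, at any stage, come within $\delta_r$ of every point of $\mathcal P^r$.
\end{itemize}

\smallskip
\noindent\emph{The map.}
In the limit we obtain infinite sequences $(z_k^\sigma)_{k\ge0}$, one for each side. By (C1) and (C2), the rule $z_k^\sigma\mapsto\pi(z_{k+1}^\sigma)$ is well defined, and it is $\frac12$-Lipschitz on each component. By (P2) with $r=0$, its values lie in $[\frac1{2n},1-\frac1{2n}]$. Extend it to $\frac12$-Lipschitz maps $\phi_i:\overline{I_i}\to[\frac1{2n},1-\frac1{2n}]$, first by continuity, then affinely across the gaps and by constants at the ends. Put $f=\phi_i$ on $I_i$. Each sequence $(\pi(z_k^\sigma))_{k\ge1}$ is then an infinite orbit of $f$ which avoids $D$.

\smallskip
\noindent\emph{The Cantor set.}
Let $K$ be the closure of the set of all points $\pi(z_k^\sigma)$. By continuity $f(K\setminus D)\subset K$, so $f(K^*)\subset K^*$. Let $w\in K^*$. Every iterate of $f$ is continuous at $w$, and $w$ is a limit of points $\pi(z_k^\sigma)$ with $k\ge1$. By (P3), the points $w,f(w),\ldots,f^{L_r-1}(w)$ come within $\delta_r$ of the projection of every point of $\mathcal P^r$. This holds for all $r$ and for all iterates of $w$, so
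\begin{equation}\label{minimal}
\omega(w)=K\qquad\text{for every }w\in K^*.
\end{equation}
Taking $w=\pi(z_1^{\alpha_1})$ shows that $K$ is quasi-minimal. Since $K$ is infinite, $K^*$ contains no periodic point.

\smallskip
\noindent\emph{The measures.}
Fix $j\in\{1,\ldots,q\}$. Consider the uniform probability measure on the projection of the path $P_{\alpha_j}$ of $\mathcal P^t$, and let $\nu_j$ be a weak$^*$ limit point of these measures as $t\to\infty$.

Let $1\le r<t$. By (P2), a point of that path which projects to within $\rho_r/2$ of $D$ is the first point of an $r$-block. The proportion of such points is at most $1/\ell_r$. So the open $(\rho_r/2)$-neighbourhood of $D$ has $\nu_j$-measure at most $1/\ell_r$, and $\nu_j(D)=0$.

Thus $f$ is continuous $\nu_j$-almost everywhere. Apart from their first points, the paths project to orbit segments whose lengths tend to infinity. Hence $\int\psi\circ f\,d\nu_j=\int\psi\,d\nu_j$ for every continuous $\psi$, so $\nu_j$ is invariant. Moreover $\nu_j(K^*)=1$, and $\nu_j(I_j)\ge2/3$ by (P1).

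By the ergodic decomposition, there is an ergodic measure $\mu_j$ with $\mu_j(K^*)=1$ and $\mu_j(I_j)\ge2/3$. It is non-atomic because $K^*$ has no periodic point. Its support is $K$ by \eqref{minimal} and Lemma \ref{qm}(b). Since the intervals $I_j$ are disjoint, $\mu_1,\ldots,\mu_q$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Divide $[0,1]$ into $p+c$ intervals. On each of the first $p$, let $f$ be constant and equal to the midpoint. On the remaining ones, place affine copies of the maps of Proposition \ref{one} for $q=q_1,\ldots,q_c$. Each of the $p+c$ intervals is mapped into its own interior, so the common endpoints may be assigned to either neighbour.

The result is a piecewise contraction of $n$ intervals with $p$ fixed points and with quasi-minimal sets $K_1,\ldots,K_c$ satisfying $q(K_j)\ge q_j$. These already contribute at least $n$ to the left-hand side of \eqref{bound}. So $q(K_j)=q_j$, and there is no further periodic orbit or quasi-minimal set.
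\end{proof}

\begin{example}\label{countable}
The same procedure gives a piecewise contraction of two intervals with a fixed point and a countably infinite $\omega$-limit set. Take $q=1$, and add to $\mathcal P^0$ a third path $Q=((\frac14,1);x_1)$. Conditions (C1) and (C2) still hold, and the proof of Lemma \ref{graft} applies to grafts onto $Q$.

Alternately graft $P_{\alpha_1}$ onto $P_{\beta_1}$ and $P_{\beta_1}$ onto $Q$, with small summable parameters, and define $f$ as above. The path $P_{\alpha_1}$ never changes, so $\alpha_1$ keeps the successor $x_1$ and $f(x_1)=x_1$. The limit sequence of $\beta_1$ projects to $x_1,x_1-\eta_1,x_1-\eta_2,\ldots$, where $\eta_k\to0$. The orbit of $f(\frac14)$ is a concatenation of longer and longer initial segments of this sequence, with displacements tending to zero. Hence
$$\omega(\tfrac14)=\{x_1\}\cup\{x_1-\eta_k:k\ge1\}.$$
So ``countable'' cannot be replaced by ``finite'' in Theorem \ref{main}, and Theorem \ref{mono} fails without monotonicity.
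\end{example}

\appendix
\section{Counting periodic orbits alone}\label{app}

If only periodic orbits are to be counted, a finite argument suffices. It is not used above.

\begin{proposition}
Every piecewise contraction of $n$ intervals has at most $n$ periodic orbits.
\end{proposition}

\begin{proof}
Let $F$ be the union of $m$ periodic orbits, and form a graph whose vertices are these orbits. Whenever two consecutive points of $F$ lie in different intervals $I_i$, join their orbits by an edge. There are at most $n-1$ edges.

Suppose that the graph is disconnected. Choose $y<z$ in $F$ whose orbits lie in different components, with $z-y$ minimal. By minimality, $y$ and $z$ are consecutive in $F$. Their orbits are not joined by an edge, so $y$ and $z$ lie in the same interval $I_i$. Then $f(y)$ and $f(z)$ belong to the same two orbits and are closer together, a contradiction. So the graph is connected, and $m\le n$.
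\end{proof}

\end{document}
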